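# Exact adaptive posterior contraction for diffusion drifts in every $L^p$ norm and every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe a diffusion with periodic drift up to time $T$. We construct one prior whose posterior contracts at the exact minimax rate, with no logarithmic loss, for every $L^p$ loss, $1\le p\le\infty$, and every Besov ball $B^s_{r,\infty}$ with $s>d/r$, in every dimension $d$. For $d=1$ the prior can be taken independent of $T$ and supported on finite Faber–Schauder series. This removes the logarithmic loss in $L^2$ and the polynomial loss in $L^p$, $p>2$, from the theorems of van der Meulen, Schauer and van Waaij. We also prove that their prior cannot attain the exact rates.

## 1. Known results and what is new

We observe $(X_t)_{t\le T}$, where
$$dX_t=b_0(X_t)\,dt+dW_t,\qquad X_0=x_0\in\mathbb R^d,$$
and $b_0:\mathbb T^d\to\mathbb R^d$ is bounded and periodic.

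Van der Meulen, Schauer and van Waaij [1] take $d=1$ and a randomly truncated, randomly scaled Faber–Schauder prior. For a $\beta$-smooth drift they prove the adaptive $L^2$ rate $(\log T/T)^{\beta/(2\beta+1)}$. For $p>2$ they obtain the $L^p$ rate $T^{-(\beta-1/2+1/p)/(2\beta+1)}$, up to logarithms. The strongest related results I know are the following.

* **Dimension one.** Van Waaij and van Zanten [2] obtain adaptation without logarithms, for $L^2$ loss and Sobolev classes.
* **Higher dimensions.** Nickl and Ray [3] obtain the optimal $L^2$ rate up to a logarithm. For a prior tuned to a known smoothness $s>\max(3d/2-1,1)$, their sup-norm rate is $(\log T)^\delta T^{-(s-(d/2-2)_+)/(2s+d)}$ with $\delta>5/2$. This is polynomially suboptimal for $d\ge5$. Giordano and Ray [4] obtain optimal $L^2$ rates for gradient drifts.
* **Gaussian white noise.** In this simpler model, Hoffmann, Rousseau and Schmidt-Hieber [5] obtain exact adaptation over Hölder balls in $L^2$ and in $L^\infty$. They use two different spike-and-slab priors, each suboptimal for the other loss. Agapiou, Castillo and Egels [6] treat Besov balls and $L^p$ losses with one prior, up to logarithmic factors.

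Theorem 1 below gives exact rates for all these losses and Besov balls with one prior, in every dimension and without reversibility. To my knowledge this is new even in white noise, where the same proof applies. Proposition 3 shows that the prior of [1] has to be changed to achieve this.

In the setting of [1], the comparison is as follows.

| Loss | Rate in [1] | Rate here |
|---|---|---|
| $1\le p\le2$ | $(\log T/T)^{\beta/(2\beta+1)}$ | $T^{-\beta/(2\beta+1)}$ |
| $2<p<\infty$ | $T^{-(\beta-1/2+1/p)/(2\beta+1)}\times$ logs | $T^{-\beta/(2\beta+1)}$ |
| $p=\infty$ | $T^{-(\beta-1/2)/(2\beta+1)}\times$ logs | $(\log T/T)^{\beta/(2\beta+1)}$ |

Several ideas are borrowed. The division of Besov rates into zones is classical [7]. The complexity $k\log(eN/k)$ comes from model selection [8]. Raising urn weights to a power appears in the powered Chinese restaurant process [9]. Inequality (15) is a form of Temlyakov's inequality [10]. Castillo and Ročková [11] showed that random truncation is suboptimal for sup-type loss in white noise.

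## 2. The prior and the results

### Wavelets

Take a periodic multiresolution analysis $(V_j)$ with $\dim V_j=2^{jd}$. Let $(\psi_\lambda)_{\lambda\in\Lambda_j}$ be an orthonormal basis of $V_{j+1}\ominus V_j$ for $j\ge1$, and of $V_1$ for $j=0$. Put $N_j=|\Lambda_j|\asymp2^{jd}$. We assume
$$|\psi_\lambda(x)|\le C2^{jd/2}(1+2^j|x-x_\lambda|)^{-2d-1},\qquad\lambda\in\Lambda_j.\tag{1}$$
Distances are on the torus. The points $x_\lambda$ lie on the grid of mesh $2^{-j}$, and each is used at most $2^d$ times. We also assume that $V_j$ has an orthonormal basis of scaling functions satisfying (1). Periodised Meyer, Daubechies and spline wavelets all qualify.

For $v\in\mathbb R^N$ put $|v|_p=N^{1/2-1/p}\|v\|_{\ell^p}$, and let $v_1^*\ge\dots\ge v_N^*$ be the ordered absolute values of its entries.

Let $1\le r\le\infty$ and $\sigma=s/d>1/r$. The ball $\mathcal B(s,r,L)$ consists of the drifts whose components have wavelet coefficients satisfying $|\theta_j|_r\le LN_j^{-\sigma}$ for all $j$. It is bounded in sup norm. With Meyer wavelets it is a ball of the usual space $B^s_{r,\infty}$, for every $s$.

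### The prior

For $l\in\mathbb Z$ let
$$D_l=\{x\in\mathbb R:2^l\le|x|<2^{l+1}\},\qquad w_l=\frac1{4(1+l^2)},\qquad \nu=\delta_0+\sum_l\operatorname{Unif}(D_l).$$
Note that $\sum_lw_l<1$. For $\theta\in\mathbb R^N$, let $n_l(\theta)$ be the number of coordinates in the shell $D_l$. Fix $A\ge132$ and define
$$\Pi_N(d\theta)\propto Q(\theta)\,\nu^{\otimes N}(d\theta),\qquad Q(\theta)=\prod_{l\in\mathbb Z}\ \prod_{i=0}^{n_l(\theta)-1}\Big(\frac{w_l+i}{6N}\Big)^A.\tag{2}$$
Each coefficient is thus either zero or uniform on a shell. A shell is penalised less when many coefficients already use it.

Under the prior $\Pi$, the components of $b$ are independent copies of
$$f=\sum_{j\le J}\sum_{\lambda\in\Lambda_j}\theta_\lambda\psi_\lambda,\qquad\theta_j\sim\Pi_{N_j}\text{ independently}.$$
For $d=1$ we take $J=\infty$. For $d\ge2$ we take $2^{Jd}\asymp T/(\log T)^6$. The prior does not involve $s,r,L$ or $p$. The constant $A$ is not optimised, and no computational claim is made.

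### Results

Define
$$\varepsilon_T=\begin{cases}T^{-\sigma/(2\sigma+1)},&p<r(2\sigma+1)\quad\text{(regular)},\\[2pt] (\log T/T)^{\sigma/(2\sigma+1)}(\log T)^{1/p},&p=r(2\sigma+1)<\infty\quad\text{(critical)},\\[2pt] (\log T/T)^{\frac{\sigma-1/r+1/p}{2\sigma+1-2/r}},&p>r(2\sigma+1)\text{ or }p=\infty\quad\text{(sparse)}.\end{cases}$$

**Theorem 1.** *Let $d\ge1$, $p,r\in[1,\infty]$, $s>d/r$ and $L>0$. There are $C,c>0$ such that*
$$\sup_{b_0\in\mathcal B(s,r,L)}\mathbb E_{b_0}\Pi\big(\|b-b_0\|_p>C\varepsilon_T\mid X\big)\to0,$$
*and*
$$\liminf_{T\to\infty}\ \inf_{\hat b}\ \sup_{b_0\in\mathcal B(s,r,L)}\mathbb P_{b_0}\big(\|\hat b-b_0\|_p\ge c\varepsilon_T\big)\ge\tfrac13.$$
*The infimum includes randomised estimators, so no prior gives a faster rate.*

To recover the setting of [1], take $d=1$ and the Franklin (linear spline) wavelets. Then $V_j$ is the span of the Faber–Schauder functions of level below $j$. By Section 3, $\Pi$ is supported on finite Faber–Schauder series.

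The assumption in [1] is that the level-$j$ Faber–Schauder coefficients of $b_0$ are $O(2^{-j\beta})$. Such a $b_0$ is within $O(2^{-j\beta})$ of $V_j$ in sup norm, so it lies in some $\mathcal B(\beta,\infty,L)$. Theorem 1 therefore gives the table above for every $\beta>0$.

The upper bound follows from an oracle inequality that needs no smoothness. Below, "whp" means with probability tending to one under the joint law of the data and a posterior draw, uniformly over $\|b_0\|_\infty\le B$.

Fix a component $f_0$ of $b_0$, with coefficients $\theta^0$, and let $f$ be the same component of the draw. Let $g$ be the part of $f_0$ in levels above $J$, so that $g=0$ if $d=1$. Put
$$t_{jk}=\sqrt{\frac{\log(eN_j/k)}T},\qquad\Phi_{jk}=t_{jk}\log\Big(1+\frac{(\theta^0_j)^*_k}{t_{jk}}\Big),\qquad\Omega=\sum_{j\le J}|\Phi_j|_p,$$
$$R=(\log T)^{8d+1}\big(T^{-1/2}+\|g\|_p+T^{-1/p}\|g\|_\infty\big).$$

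**Theorem 2.** *Fix $B$ and $p\in[1,\infty]$, and suppose $\Omega<\infty$. Whp, $\|f-f_0\|_p\le C(\Omega+R)$. More precisely, whp there are coefficients $\xi=(\xi_j)_{j\le J}$ with*
$$(\xi_j)^*_k\le C\Phi_{j,\lceil k/3\rceil},\qquad\Big\|f-f_0-\sum_\lambda\xi_\lambda\psi_\lambda\Big\|_p\le C\Big(\frac\Omega{\log T}+R\Big).\tag{3}$$

**Proposition 3.** *Let $d=1$, and let $V_j$ be the periodic linear splines with knots $2^{-j}\mathbb Z$. Let $\Pi'$ be a fixed prior on $\bigcup_jV_j$ such that:*

1. *$\Pi'(b\notin V_j)\le e^{-c'j2^j}$ for some $c'>0$ and all large $j$;*
2. *for each $j\geq1$ and $F\in V_j$ there is $C'$ with $\Pi'(b\in V_j,\ \|b-F\|_\infty\le\delta)\ge\delta^{C'}$ for all small $\delta$.*

*For every $\beta>0$ and $p\in[1,\infty]$ there are $c>0$ and a fixed $b_0$, with Faber–Schauder coefficients $O(2^{-j\beta})$, such that*
$$\liminf_{T\to\infty}\mathbb E_{b_0}\Pi'\Big(\|b-b_0\|_p\le c\,(\log T/T)^{\min\{\frac\beta{2\beta+1},\frac{\beta+1/p}{2\beta+2}\}}\ \Big|\ X\Big)=0.$$

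The priors of [1] satisfy condition 1 by assumption. They satisfy condition 2 because they are nondegenerate Gaussian given the truncation level and the scale. For those priors the logarithm in $L^2$ is therefore unavoidable, and there is a polynomial loss when $p>2+1/\beta$.

Throughout, $T$ is large. Constants $c,C$ depend only on $d,A,B,p$ and the wavelets, and in Sections 6 and 7 also on the smoothness class.

## 3. Two properties of the prior

Fix a level of size $N$ and put $h(k)=k\log(eN/k)$. This function is increasing on $[1,N]$, with $h(k)\ge\max(k,\log(eN))$ and $\binom Nk\le e^{h(k)}$. Hence
$$\sum_{S\ne\emptyset}e^{-3h(|S|)}\le\sum_{k=1}^Ne^{-2h(k)}\le1/N.\tag{4}$$

For a nonempty set $S$ of coordinates, let $H_S$ be the event that $S$ makes up at least half of the occupants of one shell:
$$H_S=\{\exists l:\ \theta_\lambda\in D_l\text{ for all }\lambda\in S,\ \ n_l(\theta)\le2|S|\}.$$

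**Lemma 4.** *Let $|S|=k\geq1$, and let $\Pi_S$ be the conditional prior of $\theta_S$ given any value of the other coordinates.*

*(a) $\Pi_S(H_S)\le e^{-(A-1)h(k)}\,\Pi_S(\theta_S=0)$.*

*(b) For $a\in\mathbb R^S$, $t>0$ and $K=\log(e+\|a\|_\infty/t)$,*
$$\Pi_S(\|\theta_S-a\|_\infty\le t)\ge\exp\big\{-CK^2\big[h(k)+\log(2+|\log t|)\big]\big\}.$$

*Proof.* Moving a zero coordinate into $D_l$ multiplies $Q$ by $((w_l+n_l)/6N)^A$, and $\sum_l(w_l+n_l)\le N$. Integrating one coordinate at a time gives
$$\int Q(\theta_S,\theta_{S^c})\,\nu^{\otimes k}(d\theta_S)\le2^kQ(0,\theta_{S^c}).\tag{5}$$
In particular, (2) can be normalised.

(a) Let $n_l'$ be the counts outside $S$. The ratio of the two probabilities is
$$\sum_{l:\,n'_l\le k}\ \prod_{i=0}^{k-1}\Big(\frac{w_l+n'_l+i}{6N}\Big)^A\le\Big(\frac k{3N}\Big)^{Ak-1}\sum_l\frac{w_l+n_l'}{6N}\le e^{-(A-1)h(k)}.$$

(b) Require $\theta_\lambda=0$ when $|a_\lambda|\le t$. Otherwise require $\theta_\lambda$ to lie in the shell of $a_\lambda$ and within $t$ of $a_\lambda$. Each requirement defines a set of $\nu$-measure at least $e^{-K}/2$.

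At most $CK$ shells are used. Each has $|l|\le C(|\log t|+K)$, so
$$\log(1/w_l)\le C\big[K+\log(2+|\log t|)\big].$$
Adding $m\le k$ coordinates to shell $l$ multiplies $Q$ by at least
$$\big(w_l(m-1)!\,(6N)^{-m}\big)^A\ge\big(w_le^{-4h(k)}\big)^A,$$
because $(m-1)!\ge m^me^{-2m}$. Multiply these bounds and divide by (5). ∎

If $\theta\ne0$, then some $H_S$ occurs. By (a) and (4), $\Pi_N(\theta\ne0)\le1/N$. By Borel–Cantelli, the prior is supported on finite sums even when $J=\infty$.

## 4. Properties of the data

Let $\mu_T=T^{-1}\int_0^T\delta_{X_t}\,dt$ be the occupation measure on $\mathbb T^d$. Write $\langle\cdot,\cdot\rangle_T$ and $\|\cdot\|_T$ for the inner product and norm of $L^2(\mu_T)$.

Both the prior and the Girsanov likelihood factorise over the components of $b$. We therefore treat one component, say the $i$th. Its log-likelihood is
$$\mathcal L(f)=M(f)+T\langle f,f_0\rangle_T-\tfrac T2\|f\|_T^2,\qquad M(f)=\int_0^Tf(X_t)\,dW^i_t.$$
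The posterior is well defined because $\mathbb E\int e^{\mathcal L(f)-\mathcal L(f_0)}\,d\Pi\le1$.

### Standard diffusion estimates

By Aronson's two-sided Gaussian bounds [12], the time-one transition density on the torus lies between positive constants depending only on $d$ and $B$. The same bounds then hold for the invariant density $\rho$ and for the density of $X_t$, $t\ge1$. Since $\operatorname{div}(\nabla\rho-2b_0\rho)=0$, the Calderón–Zygmund inequality bounds $\|\nabla\rho\|_{2d}$. Morrey's inequality gives $\|\rho\|_{C^{1/4}}\le C$.

For each bounded $\varphi$, with probability at least $1-CT^{-3}$,
$$\Big|\int\varphi\,d\mu_T-\int\varphi\rho\Big|\le C\Big(\|\varphi\|_2\sqrt{\frac{\log T}T}+\|\varphi\|_\infty\frac{\log T}T\Big).\tag{6}$$
This is Bernstein's inequality for Markov processes [13], and it does not require reversibility. Indeed, in stationarity the Feynman–Kac bound [14] is
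$$\log\mathbb E\,e^{\int_0^T\varphi(X_t)dt}\le T\sup\Big\{\int\varphi\zeta^2\rho-\frac12\int|\nabla\zeta|^2\rho:\ \int\zeta^2\rho=1\Big\}.$$
By Poincaré's inequality, the supremum is at most $C\|\varphi\|_2^2$ when $\int\varphi\rho=0$ and $\|\varphi\|_\infty\le c$. Chernoff's bound gives (6). For a fixed starting point, discard the first unit of time and use the density bound.

**Lemma 5.** *If $d=1$, then $\mu_T$ has a density $\rho_T$. Whp, $\|\rho_T\|_{C^{1/4}}\le\sqrt{\log T}$ and $\|\rho_T-\rho\|_\infty\le C(\log T)^{-3/2}$.*

*Proof.* The density is the periodised local time divided by $T$. Let $G$ be the periodic extension of $y(1-y)$ from $[0,1]$. The Itô–Tanaka formula gives
$$\rho_T(x)=1+\frac1T\Big[G(X_T-x)-G(X_0-x)-\int_0^TG'(X_t-x)\,dX_t\Big].$$
The Burkholder–Davis–Gundy inequality yields $\sup_x\|\rho_T(x)\|_{L^8(\mathbb P)}\le C$. Hence $\|\mu_T([x,x'])\|_{L^8(\mathbb P)}\le C|x-x'|$. Also,
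$$|G'(\cdot-x)-G'(\cdot-x')|\le2|x-x'|+2\cdot\mathbf 1_{[x,x']}.$$
A second application of the inequality gives $\|\rho_T(x)-\rho_T(x')\|_{L^8(\mathbb P)}\le C|x-x'|^{1/2}$. Kolmogorov's criterion bounds $\mathbb E\|\rho_T\|_{C^{1/4}}$, which proves the first claim.

For the second, apply (6) to the intervals of a partition of mesh $\asymp(\log T)^{-8}$. On each interval, both densities oscillate by at most $C(\log T)^{-3/2}$. ∎

### Approximate diagonalisation

Choose $j_0$ with $2^{j_0}\asymp(\log T)^8$. For the analysis only, replace the levels below $j_0$ by the scaling basis of $V_{j_0}$. Call this the *coarse block* $\circ$. It has scale $j_0$ and size $N_\circ\asymp(\log T)^{8d}$. The other blocks are the levels $j_0\le j\le J$.

We identify a function in the closed span of the blocks with its coefficients. Put
$$\mathcal N_q(v)=\sum_{\text{blocks }j}|v_j|_q,\qquad\rho_\lambda=\rho(x_\lambda),\qquad\langle u,v\rangle_\rho=\sum_\lambda\rho_\lambda u_\lambda v_\lambda,$$
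$$(\mathcal Ev)_\lambda=\langle v,\psi_\lambda\rangle_T-\rho_\lambda v_\lambda.$$

We use the following Schur test. Suppose that $N$ functions $\chi_\lambda$ and a measure $\mu$ satisfy $\sum_\lambda|\chi_\lambda|\le\kappa N^{1/2}$ and $\int|\chi_\lambda|\,d\mu\le\kappa N^{-1/2}$. Interpolation between $q=1$ and $q=\infty$ gives
$$\Big|\Big(\int\varphi\chi_\lambda\,d\mu\Big)_\lambda\Big|_q\le\kappa\|\varphi\|_{L^q(\mu)},\qquad\Big\|\sum_\lambda v_\lambda\chi_\lambda\Big\|_{L^q(\mu)}\le\kappa|v|_q.\tag{7}$$
By (1), this applies to each block with Lebesgue measure and $\kappa=C$. In particular, $\|v\|_{L^q}\le C\mathcal N_q(v)$.

**Lemma 6.** *Whp the following hold.*

*(a) $\mathcal N_q(\mathcal Ev)\le\mathcal N_q(v)/\log T$ for all $q\in[1,\infty]$ and all bounded $v$ in the closed span of the blocks.*

*(b) For every $v$ supported in $k$ coordinates of one block, with $h$ computed for that block,*
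$$\|v\|_T^2\le\tfrac32\|v\|_\rho^2,\qquad|M(v)|\le8\sqrt{Th(k)}\,\|v\|_\rho.$$

*(c) $\mathcal N_p\big((\langle g,\psi_\lambda\rangle_T)_\lambda\big)\le CR$.*

*Proof.* (a) For $d=1$, write
$$(\mathcal Ev)_\lambda=\int v\,(\rho_T-\rho_T(x_\lambda))\psi_\lambda+(\rho_T-\rho)(x_\lambda)\,v_\lambda.$$
At scale $j$, (7) applies to the first term with $\kappa=C2^{-j/4}\|\rho_T\|_{C^{1/4}}$. Summing over blocks and using Lemma 5 gives $\mathcal N_q(\mathcal Ev)\le C(\log T)^{-3/2}\mathcal N_q(v)$.

For $d\ge2$, the same argument bounds the contribution of $\int v(\rho-\rho_\lambda)\psi_\lambda$. What remains is the matrix
$$\Gamma_{\lambda\lambda'}=\int\psi_\lambda\psi_{\lambda'}\,(d\mu_T-\rho\,dx).$$
Let $\lambda,\lambda'$ have scales $j\le j'$, and put $\omega=(1+2^j|x_\lambda-x_{\lambda'}|)^{-d-1}$. By (1),
$$|\psi_\lambda\psi_{\lambda'}(x)|\le C\omega\,2^{(j+j')d/2}(1+2^{j'}|x-x_{\lambda'}|)^{-d}.$$
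The $L^2$ norm of this product is thus at most $C\omega2^{jd/2}$. Apply (6) to all pairs, of which there are at most $T^2$. Whp,
$$|\Gamma_{\lambda\lambda'}|\le C\delta\,\omega\,2^{-(j'-j)d/2},\qquad\delta=\sqrt{2^{Jd}\log T/T}\asymp(\log T)^{-5/2}.$$
The sum of $\omega$ over $\lambda$ is at most $C$, and its sum over $\lambda'$ is at most $C2^{(j'-j)d}$.

Consider the part of $\Gamma$ that maps a block of size $N'$ to a block of size $N$. Its absolute row sums are at most $C\delta(N'/N)^{1/2}$, and its absolute column sums are at most $C\delta(N/N')^{1/2}$. Its operator norm for $|\cdot|_q$ is therefore at most $C\delta$. There are $O(\log T)$ blocks, so (a) follows.

(b) By (a) with $q=2$,
$$\big|\|v\|_T^2-\|v\|_\rho^2\big|=|v\cdot\mathcal Ev|\le\|v\|_2^2/\log T.$$
This gives the first bound. For fixed $v$ with $\|v\|_\rho=1$, the exponential martingale inequality gives
$$\mathbb P\big(M(v)>4\sqrt{Th(k)},\ \|v\|_T^2\le\tfrac32\big)\le e^{-16h(k)/3}.$$
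For each support $S$, take a $\frac12$-net of the unit sphere with at most $5^k$ points. The supremum of $|M|$ on the sphere is at most twice the maximum of $M$ on the net. Since $5^ke^{-16h(k)/3}\le e^{-3h(k)}$, (4) bounds the total failure probability by $C/N_\circ\to0$.

(c) Only $d\ge2$ matters. By (6), whp $\int|\psi_\lambda|\,d\mu_T\le CN_j^{-1/2}$ in all blocks. By (7), the left side of (c) is at most $C\log T\,\|g\|_{L^p(\mu_T)}$. This suffices for $p=\infty$. For $p<\infty$, apply Markov's inequality to
$$\mathbb E\int|g|^p\,d\mu_T\le C\|g\|_p^p+\|g\|_\infty^p/T.\qquad∎$$

## 5. Proof of Theorem 2

We first show that a posterior draw satisfies two families of likelihood inequalities. The rest of the proof is deterministic.

### Step 1. Likelihood inequalities

Let $S$ be a set of $k\ge1$ coordinates in a level $j\ge j_0$, and put
$$Z_S=\int e^{\mathcal L(\vartheta,\theta_{S^c})}\,\Pi_S(d\vartheta).$$
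Here $\theta_{S^c}$ comprises all other coordinates, in all levels. Given the data and $\theta_{S^c}$, the posterior law of $\theta_S$ is $e^{\mathcal L}\,d\Pi_S/Z_S$.

Under this law, the event $\{\mathcal L(\theta)\le\log Z_S-3h(k)\}$ has probability at most $e^{-3h(k)}$.

We also have $Z_S\ge e^{\mathcal L(0,\theta_{S^c})}\Pi_S(\theta_S=0)$. By Lemma 4(a), the event
$$H_S\cap\{\mathcal L(\theta)-\mathcal L(0,\theta_{S^c})\le128h(k)\}$$
therefore has probability at most $e^{(129-A)h(k)}\le e^{-3h(k)}$.

Sum these bounds using (4). Whp, simultaneously for all such $S$,
$$\log Z_S<\mathcal L(\theta)+3h(k),\tag{8}$$
$$\mathcal L(\theta)-\mathcal L(0,\theta_{S^c})>128h(k)\quad\text{whenever }H_S\text{ holds}.\tag{9}$$
In the same way, (8) holds whp when $S$ is the whole coarse block, with $k=h(k)=N_\circ$. Fix data and a draw satisfying these inequalities and Lemma 6.

### Step 2. An effective truth

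Define
$$u_\lambda=\langle f-f_0,\psi_\lambda\rangle_T/\rho_\lambda,\qquad a=\theta-u,\qquad\Delta=\theta-\theta^0.$$
The array $a$ will play the role of the truth. It absorbs the off-diagonal terms of the likelihood. It depends on the draw, but this is harmless because Lemma 4(b) holds for every centre.

Since $f-f_0=\Delta-g$, we have $\rho_\lambda(u-\Delta)_\lambda=(\mathcal E\Delta)_\lambda-\langle g,\psi_\lambda\rangle_T$. Lemma 6 gives
$$\mathcal N_p(a-\theta^0)=\mathcal N_p(\Delta-u)\le C\Big(\frac{\mathcal N_p(\Delta)}{\log T}+R\Big).\tag{10}$$
For $v$ supported in $k$ coordinates of one block, Lemma 6(b) gives
$$\begin{aligned}\mathcal L(\theta)-\mathcal L(\theta-v)&=M(v)-T\langle u,v\rangle_\rho+\tfrac T2\|v\|_T^2\\&\le8\sqrt{Th(k)}\,\|v\|_\rho-T\langle u,v\rangle_\rho+\tfrac34T\|v\|_\rho^2.\end{aligned}\tag{11}$$

### Step 3. Fitting and shrinkage

Fix a level $j\ge j_0$, write $t_k=t_{jk}$, and let $S\subset\Lambda_j$ have size $k$.

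Suppose $\|\vartheta-a_S\|_\infty\le t_k$. Then $v=\theta_S-\vartheta$ equals $u_S+z$ with $\|z\|_2^2\le h(k)/T$. By (11) and Young's inequality,
$$\mathcal L(\vartheta,\theta_{S^c})\ge\mathcal L(\theta)+\tfrac T8\|u_S\|_\rho^2-Ch(k).$$
Integrate over these $\vartheta$ using Lemma 4(b), and compare with (8). Since $N_j\ge\log T$, we have $\log(2+|\log t_k|)\le Ch(k)$. The result is
$$T\|u_S\|_2^2\le Ch(k)\log^2(e+\|a_S\|_\infty/t_k).$$
In particular,
$$\min_{\lambda\in S}|u_\lambda|\le C_0\,t_k\log\big(e+\|a_S\|_\infty/t_k\big).\tag{12}$$

Next take $v=\theta_S$ in (11), and put $y=\|\theta_S\|_\rho$. If $\|a_S\|_\rho\le y/8$, the right side of (11) is at most
$$8\sqrt{Th(k)}\,y-Ty^2/8\le128h(k).$$
On $H_S$ this contradicts (9). Therefore
$$\min_{\lambda\in S}|\theta_\lambda|\le C_1\|a_S\|_\infty\quad\text{whenever }H_S\text{ holds}.\tag{13}$$

### Step 4. A bound for each rank

Stay in level $j$ and fix $1\le m\le N_j$. Call $\lambda$ *large* if $|a_\lambda|>a_m^*$. At most $m-1$ indices are large. We claim that at most $3(m-1)$ indices satisfy
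$$|u_\lambda|>Ct_m\log(1+a_m^*/t_m).$$

*Case $a_m^*\ge t_m$.* Apply (12) with $k=m$. At most $m-1$ of the indices that are not large can have $|u_\lambda|>C_0t_m\log(e+a_m^*/t_m)$. Since $\log(e+x)\le2\log(1+x)$ for $x\ge1$, the claim follows.

*Case $a_m^*<t_m$.* Consider a shell $D_l$ occupied by $\theta$, with $2^l>C_1a_m^*$. More than half of its occupants are large. Otherwise the remaining occupants would form a set $S$ that satisfies $H_S$ and violates (13).

Summing over shells, at most $2(m-1)$ indices have $|\theta_\lambda|>2C_1a_m^*$. So at most $3(m-1)$ have $|u_\lambda|>(2C_1+1)a_m^*$. Since $x\le2\log(1+x)$ on $[0,1]$, the claim follows.

The function $t\log(1+x/t)$ is nondecreasing in both variables and 1-Lipschitz in $x$. Taking $m=\lceil k/3\rceil$ in the claim gives
$$u_k^*\le C\Phi_{jm}+C\,|a_m^*-(\theta_j^0)_m^*|.$$
Define $\xi_j$ by truncating the $k$th largest entry of $u_j$ at absolute value $C\Phi_{j,\lceil k/3\rceil}$, for each $k$. The first part of (3) then holds. Decreasing rearrangement is a contraction in $\ell^p$, so
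$$|u_j-\xi_j|_p\le C|a_j-\theta_j^0|_p.\tag{14}$$

### Step 5. The coarse block

Set $\xi=0$ on the levels below $j_0$. Repeat the first argument of Step 3 for the whole coarse block. Use the box of radius $T^{-1/2}$ around the function $a_\circ\in V_{j_0}$, in the original wavelet coordinates. By orthonormality, again $\|z\|_2^2\le N_\circ/T$.

Put $K=\log(e+\sqrt T\|a_\circ\|_2)$. Lemma 4(b), applied to each level below $j_0$, shows that the box has prior mass at least
$$\exp\{-CK^2(N_\circ+j_0\log\log T)\}\ge e^{-CK^2N_\circ}.$$
Hence $\|u_\circ\|_2\le CK\sqrt{N_\circ/T}$.

We have $K\le C\log T+\|a_\circ-\theta_\circ^0\|_2$. Also $N^{-1/2}\|v\|_2\le|v|_p\le N^{1/2}\|v\|_2$ on $\mathbb R^N$. Therefore
$$|u_\circ|_p\le CN_\circ T^{-1/2}\big(\log T+N_\circ^{1/2}|a_\circ-\theta_\circ^0|_p\big)\le CR+|a_\circ-\theta_\circ^0|_p.$$

### Step 6. Conclusion

Combine Step 5, (14), (10) and $\mathcal N_p(\xi)\le C\Omega$:
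$$\mathcal N_p(\Delta-\xi)\le C\Big(\frac{\mathcal N_p(\Delta-\xi)+\Omega}{\log T}+R\Big).$$
The left side is finite, because the draw is a finite sum and $\Phi_{jk}\ge(\theta_j^0)_k^*/(1+B\sqrt T)$. We can therefore absorb it, which gives $\mathcal N_p(\Delta-\xi)\le C(\Omega/\log T+R)$. By (7) and $\|g\|_p\le R$, both assertions of Theorem 2 follow. ∎

## 6. Proof of Theorem 1

Put
$$\tau=\sqrt{\log T/T},\qquad\gamma=\sigma+\tfrac12-\tfrac1r>\tfrac12,\qquad\sigma'=\sigma-(\tfrac1r-\tfrac1p)_+.$$
On the Besov ball, $\|\theta_j^0\|_{\ell^r}\le LN_j^{-\gamma}$ and $|\theta_j^0|_p\le LN_j^{-\sigma'}$.

### Upper bound

Up to logarithms, $R=O(T^{-\min(1/2,\sigma')})$. The polynomial exponent of $\varepsilon_T$ is
$$\min\Big\{\frac\sigma{2\sigma+1},\ \frac{\sigma-1/r+1/p}{2\gamma}\Big\}<\min(\tfrac12,\sigma').$$
So $R=o(\varepsilon_T)$. Since $\Phi_{jk}\le(\theta_j^0)_k^*$, the levels with $N_j>T$ contribute $O(T^{-\sigma'})=o(\varepsilon_T)$ to $\Omega$ and to $\mathcal N_p(\xi)$.

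It remains to treat the levels with $N_j\le T$, where $t_{jk}\le2\tau$. We use
$$t\log(1+x/t)\le\kappa^{-1}t^{1-\kappa}x^\kappa,\qquad0<\kappa\le1.$$

**Regular case.** We have $(\theta_j^0)_k^*\le LN_j^{-\sigma-1/2}(N_j/k)^{1/r}$. If $\kappa p<r$, then $\int_0^1x^{-\kappa p/r}\log^{p/2}(e/x)\,dx<\infty$. With $\kappa_0=1/(2\sigma+1)$, it follows that
$$|\Phi_j|_p\le C\sqrt{N_j/T}\,\big(\sqrt T\,N_j^{-\sigma-1/2}\big)^\kappa=C\varepsilon_T\big(N_j^{\sigma+1/2}/\sqrt T\big)^{\kappa_0-\kappa}.$$
In this case $\kappa_0p<r$. Take $\kappa$ slightly below $\kappa_0$ when $N_j^{\sigma+1/2}\le\sqrt T$, and slightly above $\kappa_0$ otherwise. Summing two geometric series gives $\Omega\le C\varepsilon_T$.

**Sparse case.** Put $\kappa_1=(1/2-1/p)/\gamma\in(0,1)$. If $\kappa/r\ge1/p$, then
$$|\Phi_j|_p\le CN_j^{1/2-1/p}\tau^{1-\kappa}\|\theta_j^0\|_{\ell^r}^\kappa\le C\tau^{1-\kappa_1}(\tau N_j^\gamma)^{\kappa_1-\kappa}.$$
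In this case every $\kappa$ near $\kappa_1$ is admissible. Splitting at $\tau N_j^\gamma=1$ gives $\Omega\le C\tau^{1-\kappa_1}=C\varepsilon_T$.

**Critical case.** Now $r\gamma=p/2-1$ and $\kappa_1=r/p$. The last display with $\kappa=\kappa_1$ gives $\Omega\le C\tau^{1-r/p}\log T$. The remainder in (3) is therefore $O(\varepsilon_T)$, and it remains to bound $\sum_\lambda\xi_\lambda\psi_\lambda$.

Suppose $F_j$ is a combination of $m_j$ wavelets of level $j$, with coefficients bounded by $Y$. By (1), $\Sigma_j:=\sum_{i\le j}|F_i|\le CYN_j^{1/2}$ and $\|F_j\|_1\le CYm_jN_j^{-1/2}$. Telescoping the powers $\Sigma_j^p$ gives
$$\Big\|\sum_jF_j\Big\|_p^p\le p\sum_j\int|F_j|\,\Sigma_j^{p-1}\le CY^p\sum_jm_jN_j^{p/2-1}.\tag{15}$$

By (3) and the Besov bound, for all $y>0$ and $\kappa\in(0,1]$,
$$\#\{\lambda\in\Lambda_j:|\xi_\lambda|>y\tau\}\le C_\kappa\,y^{-r/\kappa}\tau^{-r}N_j^{1-p/2}.$$
By (15), the part of $\sum_\lambda\xi_\lambda\psi_\lambda$ with $y\tau<|\xi_\lambda|\le2y\tau$ has $L^p$ norm at most
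$$C_\kappa\,y^{1-r/(\kappa p)}\,\tau^{1-r/p}(\log T)^{1/p}.$$
Sum over $y\in2^{\mathbb Z}$, with $\kappa=1$ for $y\le1$ and $\kappa=r/(2p)$ for $y>1$. The total is $O(\varepsilon_T)$.

In all three cases, Theorem 2 now gives the upper bound.

### Lower bound

We use drifts with one nonzero component. In each of certain levels with $N_j\le T$, choose $m_j$ disjoint groups of $n\ge16$ coordinates. Independently in each group, give one uniformly chosen coordinate the value $y=\eta\sqrt{\log n/T}$, where $\eta$ is a small constant. All other coefficients are zero. The parameters are as follows.

* **Regular case.** Use one level with $N_j\asymp T^{1/(2\sigma+1)}$. Take $n=16$ and $m_j=\lfloor N_j/16\rfloor$.
* **Sparse case.** Use one level with $N_j^\gamma\asymp1/\tau$. Take $n=N_j$ and $m_j=1$.
* **Critical case.** Take $n=\lfloor T^\delta\rfloor$ and $m_j=\lfloor\tau^{-r}N_j^{1-p/2}\rfloor$. Use all levels with $(n\tau^{-r})^{2/p}\le N_j\le(\tau^{-r})^{2/(p-2)}$. For small $\delta>0$ there are $\asymp\log T$ such levels, and each has $1\le m_j\le N_j/n$.

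In each case $N_j^\gamma m_j^{1/r}y\le C\eta$, so the drifts lie in the ball when $\eta$ is small. Also, with the usual interpretation for $p=\infty$,
$$y\Big(\sum_jm_jN_j^{p/2-1}\Big)^{1/p}\asymp\eta\,\varepsilon_T.\tag{16}$$

If two drifts $b,b'$ differ in only one group, the Kullback–Leibler divergence between their laws is
$$\tfrac12\mathbb E_b\int_0^T|b-b'|^2(X_t)\,dt\le C\big(T\|b-b'\|_2^2+\|b-b'\|_\infty^2\big)\le C\eta^2\log n.$$
Given $\hat b$, guess the active coordinate of each group to be the one where the coefficient of $\hat b$ is largest. Apply Fano's inequality conditionally on the other groups. For small $\eta$, each guess is wrong with probability at least $1/2$. A wrong guess forces a coefficient error of at least $y/2$ in that group.

Give each group in level $j$ the weight $N_j^{p/2-1}$; for $p=\infty$ there is only one group. The weighted fraction of wrong guesses has mean at least $1/2$. It is therefore at least $1/4$ with probability at least $1/3$.

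Finally, the coefficients of any function $\varphi$ satisfy
$$\Big(\sum_j|\theta_j(\varphi)|_p^p\Big)^{1/p}\le C\|\varphi\|_p,$$
where the sum is over the chosen levels. For one level this is (7). In the critical case $p>2$, and it follows by interpolating between Parseval's identity and the case $p=\infty$. Together with (16), this proves the lower bound. ∎

## 7. Proof of Proposition 3

Let $\operatorname{hat}(x)=(1-|2x-1|)_+$. Take $m_j=2^j$ if $p\le2+1/\beta$, and $m_j=1$ otherwise. For a small constant $\eta$, put
$$F_j=2^{-j\beta}\sum_{k=0}^{m_j-1}\operatorname{hat}(2^j\cdot-k),\qquad T_j=\eta\,j2^j/\|F_j\|_2^2.$$
We have $\|F_j\|_q\asymp2^{-j\beta}(m_j2^{-j})^{1/q}$. Hence $\|F_j\|_p$ has the order of the rate in the proposition at $T=T_j$. Elements of $V_j$ are affine on the support of each hat, so $\operatorname{dist}_{L^p}(F_j,V_j)\ge c\|F_j\|_p$.

Let $b_0=\sum_iF_{j_i}$ for a rapidly increasing sequence $(j_i)$. For $j=j_i$ and $T=T_j$, write $b_0=F^-+F_j+F^+$, where $F^-$ and $F^+$ collect the earlier and later terms. Choose the sequence recursively so that $\|F^+\|_\infty\le1/T$ and
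$$U=\{b\in V_j:\|b-F^-\|_\infty\le1/T\}\quad\text{has}\quad\Pi'(U)\ge e^{-2^j}.$$
Condition 2 allows this, because $F^-$ is fixed before $j$ is chosen and $\log T_j=O(j)$.

By Lemma 5, whp $T\|b-b_0\|_T^2\le C(\eta j2^j+1)$ for all $b\in U$. The constant does not depend on $\eta$, since $\|b_0\|_\infty\le(1-2^{-\beta})^{-1}$. Let $\bar b$ be the prior mean conditional on $U$. Jensen's inequality gives
$$\log\int e^{\mathcal L(b)-\mathcal L(b_0)}\,d\Pi'\ge-2^j+M(\bar b-b_0)-C(\eta j2^j+1).$$
The martingale term is centred and has variance $O(j2^j)$. For small $\eta$, the right side therefore exceeds $-c'j2^j/2$ with probability tending to one.

On the other hand, condition 1 gives
$$\mathbb E_{b_0}\int_{b\notin V_j}e^{\mathcal L(b)-\mathcal L(b_0)}\,d\Pi'\le e^{-c'j2^j}.$$
So the posterior mass of $V_{j_i}$ tends to one along the times $T_{j_i}$. Every $b\in V_j$ satisfies $\|b-b_0\|_p\ge c\|F_j\|_p-1/T$, and $1/T=o(\|F_j\|_p)$. ∎
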